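\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Pru}{\operatorname{Pru}}
\newcommand{\supdim}{\operatorname{supdim}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}

\title{Settling the Pruning Distance Conjecture for Multi-parameter Persistence Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With more than one parameter, the decomposition of a persistence module into indecomposables is unstable. Bjerkevik introduced {\em prunings} as a substitute and derived from them a distance $d_P$. He conjectured that $d_P\le d_I\le 2r\,d_P$ for modules of pointwise dimension at most $r$, where $d_I$ is the interleaving distance. The right inequality was known for direct sums of upset modules. We show that both inequalities are false in general, and we measure how badly they fail. On the left, no constant works once $r\ge 2$. On the right, a Lipschitz bound does hold for all modules, but its best constant is nearly quadratic. This constant is at most $8r^2$, and it is $\Omega(r^2/\log r)$ already for $2$-parameter interval decomposable modules. The counterexamples are analyzed through the valid intersections of Dey and Xin.
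\end{abstract}

\section{Introduction}

A $1$-parameter persistence module splits into intervals, and this splitting is stable: the interleaving distance $d_I$ between two modules equals the bottleneck distance $d_B$ between their barcodes~\cite{Chazal,Lesnick}. With two or more parameters a module still splits uniquely into indecomposables~\cite{BCB}, but stability is lost. Botnan and Lesnick~\cite{BL} observed that no multiple of $d_I$ bounds $d_B$. Bauer and Scoccola~\cite{BS} showed that every finitely presented module has indecomposable modules arbitrarily close to it. Moreover, $d_I$ is NP-hard to compute~\cite{BBK}. One would therefore like a distance that is read off from decompositions and is still comparable to $d_I$.

Bjerkevik~\cite{Bjerkevik} proposed such a distance. He associated to a module $M$ its {\em $\delta$-pruning}, an approximation of $M$ that refines the decomposition of every module $\delta$-interleaved with $M$. Comparing the prunings of two modules at all scales gives the {\em pruning distance} $d_P$. He conjectured that
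\[
d_P\le d_I\le 2r\,d_P
\]
for modules of pointwise dimension at most $r$, and he verified the part of the left inequality that concerns the scale $0$. Recently Nehme~\cite{Nehme} proved that $d_P\le d_B\le(2r-1)d_P$ for direct sums of upset modules. Since $d_I\le d_B$, this gives the right inequality for that class. To our knowledge, the left inequality was open even for that class, and no general bound on $d_I$ in terms of $d_P$ and $r$ had been proved.

We settle both halves of the conjecture. For the right half, we prove that $d_I\le 8r^2d_P$ for all modules (Theorem~\ref{thm:upper}). Our main result is that this order of growth is correct up to a logarithm: there are $2$-parameter interval decomposable modules with $d_P\le4$ and $d_I=\Omega(r^2/\log r)$ (Theorem~\ref{thm:lower}). So neither $2r$ nor any other linear function of $r$ is a valid constant. The left half fails for a simpler reason. A module of pointwise dimension $2$ can be at infinite pruning distance from arbitrarily small translates of itself (Theorem~\ref{thm:unstable}). We complement this by proving the left inequality for $r=1$ and for direct sums of upset modules. We also show that the version of $d_P$ that uses only the scale $0$ is Lipschitz equivalent to $d_I$, with best constant of order exactly $r^2$.

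Our tool for computing prunings comes from Dey and Xin~\cite{DX}. To compute $d_I$ between two interval modules, they showed that a morphism is constant on each component of the intersection of the two intervals, and that it vanishes there unless the component is {\em valid}. They also examined modules along diagonal slices. We use their criterion in the opposite direction, to design modules. A pruning at a point depends only on the values of morphisms at that point, whereas validity can be decided on a distant slice. A distant slice can thus prescribe the scale at which a morphism appears, or forbid it altogether. Two other ingredients have precedents. Nehme~\cite{Nehme} computed prunings of sums of upset modules from a directed graph, and our graphs are a version of his that varies from point to point. Directed cycles of upset modules were used to separate distances in~\cite{Bjerkevik,Nehme}, following the encoding of graphs by staircases in~\cite{BB}.

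\section{Persistence modules}\label{sec:modules}

Fix any field $\kk$. An {\em $n$-parameter module} is a functor $M$ from the poset $\R^n$ to finite dimensional $\kk$-vector spaces. We put $\supdim M=\sup_p\dim M_p$. For $p\in\R^n$ and $t\in\R$ we abbreviate $p+(t,\dots,t)$ to $p+t$. The {\em shift} $M(t)$ is given by $M(t)_p=M_{p+t}$. For $t\ge0$, the structure maps $M_p\to M_{p+t}$ form a morphism $\rho^t:M\to M(t)$. We use the same letter for a morphism and its shifts.

\begin{definition}[Interleaving distance]
A {\em $\gamma$-interleaving} is a pair of morphisms $\phi:M\to N(\gamma)$ and $\psi:N\to M(\gamma)$ with $\psi\phi=\rho^{2\gamma}$ and $\phi\psi=\rho^{2\gamma}$. The infimum of the $\gamma\geq 0$ for which one exists is $d_I(M,N)$.
\end{definition}

The definitions in the rest of this paragraph and the next three statements are from~\cite{Bjerkevik}; see also~\cite[Section~2]{Nehme}. A {\em subquotient} of $N$ is a module isomorphic to $N'/N''$ for submodules $N''\subseteq N'\subseteq N$. Let $N\cong\bigoplus_aN_a$ be the decomposition into indecomposables. An {\em $\infty$-refinement} of $N$ is a module isomorphic to $\bigoplus_aP_a$, where each $P_a$ is a subquotient of $N_a$. In particular, it is a subquotient of $N$.

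\begin{definition}[Pruning]
Let $\delta\ge0$, write $\rho=\rho^{2\delta}$, and let $f$ range over all morphisms $M\to M(2\delta)$. Let $I$ be the largest submodule of $M$ with $f(I)\subseteq\rho(I)$ for all $f$. Let $K$ be the smallest submodule of $I$ with $I\cap\rho^{-1}(f(K))\subseteq K$ for all $f$. The {\em $\delta$-pruning} of $M$ is $\Pru_\delta(M)=(I/K)(-\delta)$. Note that $\Pru_0(M)=M$.
\end{definition}

\begin{fact}\label{fact:recursion}
The submodule $I$ is the intersection of the decreasing sequence $I^i$, and $K$ is the union of the increasing sequence $K^i$, where $I^0=M$, $K^0=0$, and
\begin{align*}
I^{i+1}_p&=\{x\in M_p\mid f(x)\in\rho(I^i_p)\text{ for all }f\},\\
K^{i+1}_p&=\{x\in I_p\mid \rho(x)\in\textstyle\sum_f f(K^i_p)\}.
\end{align*}
\end{fact}

\begin{definition}[Pruning distance]
The distance $d_P(M,N)$ is the infimum of all $\epsilon\ge0$ such that, for every $\delta\ge0$, the module $\Pru_{\delta+\epsilon}(M)$ is an $\infty$-refinement of $\Pru_\delta(N)$ and $\Pru_{\delta+\epsilon}(N)$ is an $\infty$-refinement of $\Pru_\delta(M)$.
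\end{definition}

\begin{conjecture}[Bjerkevik]\label{conj}
If $r=\supdim M<\infty$, then
\[d_P(M,N)\le d_I(M,N)\le 2r\,d_P(M,N).\]
\end{conjecture}

As in the introduction of~\cite{Nehme}, we let $r$ bound the dimensions of both modules. This only weakens the conjecture, so our counterexamples apply to either reading. Remark~\ref{rem:both} shows that a bound on one module is not enough for any Lipschitz estimate. We also need two immediate facts about ranks.

\begin{fact}\label{fact:rank}
Let $p\le p'$.
\begin{enumerate}
\item[(i)] If $P$ is a subquotient of $N$, then $\rk(P_p\to P_{p'})\le\rk(N_p\to N_{p'})$.
\item[(ii)] If $P$ and $M$ are $e$-interleaved, then $\rk(P_p\to P_{p'})\ge\rk(M_{p-e}\to M_{p'+e})$.
\end{enumerate}
\end{fact}

\subsection{Interval decomposable modules}

A set $X\subseteq\R^n$ is {\em convex} if $x\le y\le z$ and $x,z\in X$ imply $y\in X$. Its {\em components} are the classes of points joined by zigzags of comparable points of $X$. An {\em interval} is a convex set with one component, and an {\em upset} is an upward closed set. For convex $X$, the module $\kk_X$ equals $\kk$ on $X$ and $0$ elsewhere, with identity maps inside $X$. Its indecomposable summands are the modules of the components of $X$. Direct sums of such modules are called {\em interval decomposable}.

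\begin{fact}\label{fact:inclusion}
If $Y_a\subseteq X_a$ are convex sets, then $\bigoplus_a\kk_{Y_a}$ is an $\infty$-refinement of $\bigoplus_a\kk_{X_a}$.
\end{fact}

Indeed, we may assume that each $X_a$ is an interval. The points of $X_a$ lying above a point of $Y_a$ support a submodule of $\kk_{X_a}$. Those among them that are outside $Y_a$ support a smaller submodule, and the quotient is $\kk_{Y_a}$.

We build our examples with one or two parameters. They transfer to any larger number of parameters by pulling back along a coordinate projection. Every morphism between two pullbacks is itself a pullback, because the structure maps within a fiber are identities. So this operation commutes with prunings and preserves $\supdim$, $d_I$, and indecomposability.

\section{Criterion for computing prunings}\label{sec:criterion}

We first recall the description of morphisms on which everything rests. Dey and Xin state it over $\mathbb Z/2$. We prove the part that we need, over any field, in Appendix~\ref{app:A}.

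\begin{definition}[Valid component~\cite{DX}]
Let $X,X'$ be convex. A component $C$ of $X\cap X'$ is {\em valid} if, for each $x\in C$, every point of $X$ below $x$ lies in $X'$ and every point of $X'$ above $x$ lies in $X$.
\end{definition}

\begin{proposition}[Dey--Xin]\label{prop:valid}
A morphism $\kk_X\to\kk_{X'}$ acts by a single scalar on each component of $X\cap X'$. If this scalar is nonzero, the component is valid.
\end{proposition}

Now let $M=\bigoplus_a\kk_{X_a}$ with all $X_a$ convex. We refer to the sets $X_a$ as summands. Fix a scale $\delta\ge0$ and a point $p$, and write $p^+=p+2\delta$.

\begin{definition}[Arrows]
There is an {\em arrow} $X\to X'$ at $p$ if some morphism $\kk_X\to\kk_{X'}(2\delta)$ is nonzero at $p$. This requires $p\in X$ and $p^+\in X'$. At $p$, a summand is
\begin{itemize}
\item {\em new} if it contains $p^+$ but not $p$;
\item {\em dying} if it contains $p$ but not $p^+$;
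\item {\em cut} if it contains $p$ and a path of arrows at $p$ leads from it to a new summand.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:criterion}
The space $I_p$ is spanned by the uncut summands containing $p$. The space $K_p$ is spanned by the uncut dying summands and the summands reachable from them by arrows at $p$. Consequently $\Pru_\delta(M)\cong\bigoplus_a\kk_{Y_a+\delta}$, where $Y_a$ is the convex set of points $p$ at which $X_a$ belongs to $I_p$ but not to $K_p$.
\end{theorem}

\begin{proof}
A morphism $f:M\to M(2\delta)$ is a matrix of morphisms between summands, and any one entry can be kept while the others are set to zero. Hence the maps $f_p$ are exactly the linear combinations of the matrix units given by the arrows at $p$.

We claim that $I^i_p$ is spanned by the summands containing $p$ from which no path of length at most $i$ leads to a new summand. This is clear for $i=0$. If it holds for $i$, then $\rho(I^i_p)$ is spanned by those summands of $I^i_p$ that contain $p^+$. The head of an arrow always contains $p^+$. So a vector lies in $I^{i+1}_p$ exactly when every arrow leaving a summand in its support ends in $I^i_p$. This is the claim for $i+1$.

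Next, $K^1_p=I_p\cap\ker\rho$ is spanned by the uncut dying summands. An arrow leaving an uncut summand ends at an uncut summand containing $p$. By induction, $K^{i+1}_p$ is therefore spanned by $K^1_p$ and the heads of the arrows leaving $K^i_p$. This describes $K_p$.

Finally, $I$ and $K$ are submodules. So $Y_a$ is the difference of two relatively upward closed subsets of $X_a$, and it is convex.
\end{proof}

For two parameters we find the arrows by looking at diagonal slices. Fix $\Lambda>0$ and let $(s,t)$ denote the point $(t+\Lambda s,\,t-\Lambda s)$ of $\R^2$. Then $(s,t)\le(s',t')$ if and only if $t'-t\ge\Lambda|s'-s|$. The diagonal slices are the lines with fixed $s$, and shifting adds to $t$.

\begin{definition}[Strip]
Let $b,d:\R\to\R$ be $\Lambda$-Lipschitz, where we also allow $d\equiv\infty$. The {\em strip} with birth function $b$ and death function $d$ is
\[
S(b,d)=\{(s,t)\mid b(s)\le t<d(s)\}.
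\]
\end{definition}

A strip is a difference of two upsets, so it is convex. We always take $\Lambda$ large enough for the finitely many Lipschitz functions at hand. The next proposition translates validity into inequalities (proof in Appendix~\ref{app:A}).

\begin{proposition}\label{prop:strip}
For $X=S(b,d)$ and $X'=S(b',d')$, consider the inequalities
\begin{equation}\label{eq:star}
b'(s)\le b(s)+2\delta,\qquad d'(s)\le d(s)+2\delta.\tag{$\star$}
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{eq:star} holds for all $s$, there is an arrow $X\to X'$ at every $p\in X$ with $p^+\in X'$.
\item[(ii)] Suppose there is an arrow $X\to X'$ at $(s_0,t_0)$. Then $d'(s_0)-b(s_0)>2\delta$, and \eqref{eq:star} holds on every interval $J\subseteq\R$ that contains $s_0$ and on which $d'-b>2\delta$.
\end{enumerate}
\end{proposition}

In particular, an arrow at $(s_0,t_0)$ forces \eqref{eq:star} at $s_0$, and an arrow into an upset $S(b',\infty)$ forces \eqref{eq:star} for all $s$. So no arrow leads from a strip with finite death function to an upset. A first application shows that the constant $2r$ is already too small for $r=1$.

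\begin{example}\label{ex:three}
Write $x_+=\max(x,0)$. Let $X=S(0,\,2+(-s)_+)$ and $X'=S(1+s_+,\,3+|s|)$. By Theorem~\ref{thm:criterion}, the $\delta$-pruning of a single strip $S(b,d)$ is given by $S(b+\delta,d-\delta)$. For $s\le0$ the slice of $X'$ is that of $X$ moved up by $1$. For $s\ge0$ both slices have length $2$ and vanish at scale $1$. Fact~\ref{fact:inclusion} gives $d_P(\kk_X,\kk_{X'})\le1$.

Now let $\gamma<3$. Then $d'-b>\gamma$ everywhere, while $b'-b$ is unbounded. By Proposition~\ref{prop:strip}(ii), every morphism $\kk_X\to\kk_{X'}(\gamma)$ is zero. Since $\rho^{2\gamma}\ne0$ on $\kk_X$, we get $d_I(\kk_X,\kk_{X'})\ge3$.
\end{example}

\section{Bounding $d_I$ by $d_P$}\label{sec:right}

We now determine the best constant in the right half of Conjecture~\ref{conj} up to a logarithmic factor. We begin with the upper bound, which applies to arbitrary modules in any number of parameters.

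\subsection{A quadratic upper bound}

Bjerkevik~\cite{Bjerkevik} proved the next statement with $2r$ in place of $2r-1$. Our proof is a slight sharpening of his.

\begin{proposition}\label{prop:close}
If $\supdim M\le r$ with $r\ge1$, then $M$ and $\Pru_\delta(M)$ are $(2r-1)\delta$-interleaved.
\end{proposition}

\begin{proof}
Write $\rho=\rho^{2\delta}$. Every $f:M\to M(2\delta)$ commutes with the structure maps. By induction on $i$, it follows from Fact~\ref{fact:recursion} that $I^i$ contains the image of $\rho^{2i\delta}$, and that $\rho^{2i\delta}$ vanishes on $K^i$.

Fix $p$. The chain $K^i_p$ is constant from its first repetition on, so $K_p=K^r_p$. The same holds for the chain $\rho(I^i_p)$. If $\rho(M_p)=M_{p+2\delta}$, then $I_p=M_p$. Otherwise this chain starts in dimension at most $r-1$. In both cases
\begin{equation}\label{eq:stop}
\rho(I)=\rho(I^{r-1}),\qquad K=K^r.
\end{equation}

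Let $x\in M_p$. By \eqref{eq:stop}, some $y\in I_{p+2(r-1)\delta}$ satisfies $\rho(y)=\rho^{2r\delta}(x)$. The class of $y$ in $I/K$ is unique because $I\cap\ker\rho\subseteq K$. This defines a morphism $M\to\Pru_\delta(M)((2r-1)\delta)$. In the other direction, $\rho^{2r\delta}$ vanishes on $K$ and so induces a morphism $\Pru_\delta(M)\to M((2r-1)\delta)$. By construction both composites equal $\rho^{(4r-2)\delta}$.
\end{proof}

Mutual subquotient relations need not be inverse to each other; see the example in~\cite[Section~2]{Nehme}. We use only one of them to construct maps. The other serves to bound ranks along diagonal slices.

\begin{theorem}\label{thm:upper}
Let $\supdim M,\supdim N\le r$ with $r\ge1$. If $\Pru_\epsilon(M)$ is a subquotient of $N$ and $\Pru_\epsilon(N)$ is a subquotient of $M$, then $d_I(M,N)\le(4r+1)(2r-1)\epsilon$. In particular,
\[
d_I(M,N)\le 8r^2\,d_P(M,N).
\]
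\end{theorem}

\begin{proof}
Put $e=(2r-1)\epsilon$ and $T=2re$. Let $P=\Pru_\epsilon(M)\cong N'/N''$ and $Q=\Pru_\epsilon(N)$. Fix a point $c$. For a module $Z$ and $t\ge0$, let $R_Z(t)$ be the rank of $Z_{c-t}\to Z_{c+t}$. Fact~\ref{fact:rank} and Proposition~\ref{prop:close} give
\[
R_N(t)\ge R_P(t)\ge R_M(t+e)\ge R_Q(t+e)\ge R_N(t+2e).
\]
The $r+1$ integers $R_N(0),R_N(2e),\dots,R_N(2re)$ are nonincreasing and lie in $[0,r]$. Either two consecutive ones agree or the last one is $0$. In both cases $R_P(t)=R_N(t)$ for some $t\le T$.

Let $g:N_{c-t}\to N_{c+t}$ be the structure map for this $t$. Then
\[
R_P(t)\le\dim g(N'_{c-t})-\dim g(N''_{c-t})\le\dim g(N_{c-t})=R_N(t).
\]
Both inequalities are equalities. Hence $g(N_{c-t})=g(N'_{c-t})\subseteq N'_{c+t}$ and $g(N''_{c-t})=0$. The map $N_{c-T}\to N_{c+T}$ factors through $g$, and $N',N''$ are submodules. So this map has its image in $N'$ and vanishes on $N''$.

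This holds for every $c$. Therefore $\rho^{2T}$ induces morphisms $N\to P(2T)$ and $P\to N(2T)$, and they form a $2T$-interleaving. Thus $d_I(M,N)\le e+2T=(4r+1)e$. The last claim follows by taking $\delta=0$ in the definition of $d_P$.
\end{proof}

\begin{remark}\label{rem:both}
Both dimensions must be bounded. Take $M=0$ and $N=\bigoplus_{i=0}^{k-1}\kk_{[2i,2k)}$. For $\delta\ge1$, arrows lead from each bar to the next, and the last bar has length $2$. So every bar containing $p^+$ is new or cut, and $\Pru_\delta(N)=0$. Hence $d_P(M,N)\le1$, while $d_I(M,N)=k$.
\end{remark}

\subsection{A nearly quadratic lower bound}

The construction has three parts. A {\em cycle} of $m$ upsets is shared alternately between $M$ and $N$. Each upset fits into the next after a shift by $L$, and the cycle forces $d_I\ge mL/2$. A collection of {\em combs} of finite strips speeds up the pruning: at scale $\delta$ it removes about $\delta L$ from the bottom of each upset in the cycle. A constant increase of the scale then pays for one step along the cycle. Finally, a {\em ladder} of upsets takes over when $\delta$ reaches $L$.

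Let $L=2^\ell$ with $\ell\ge2$, let $m\ge2$ be even, and put $w=(m+2L)L$. Define
\begin{align*}
\lambda(s)&=\min(s_+,L), & \theta(s)&=\frac{(\lambda(s)-2)_+}{L-2},\\
h(s)&=w\,(s-L-1)_+, & g_q(s)&=\frac wq\,(s-L-2)_+ .
\end{align*}

\begin{definition}[Cycle, ladder, and combs]
The {\em cycle} consists of the upsets $A_j=S(a_j,\infty)$ for $0\le j<m$, where
\[
a_0=\max\bigl(mL\min((s-L)_+,1),\,h\bigr),\qquad a_j=\max(\lambda j,\,h)\quad\text{for }j\ge1.
\]
The {\em ladder} consists of the upsets $W_k=S(2Lk,\infty)$ for $1\le k\le w/(2L)$.

For $q\in\{1,2,4,\dots,L/2\}$, {\em comb $q$} has one {\em tooth} $S(b,d)$ for each integer $i$ with $1\le i<L+w/(2q)$. It is given by
\[
\beta=2q(i-L),\qquad\tau=\min(2qi,w),\qquad d=\frac{\lambda\tau}{L}+g_q,\qquad b=d-\theta\,(\tau-\beta).
\]
The module $M$ is the direct sum of the $A_j$ with $j$ even, the ladder, and all teeth. The module $N$ is the direct sum of the $A_j$ with $j$ odd, the ladder, and all teeth.
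\end{definition}

The slices play the following roles. Teeth are empty for $s\le2$, and the slice $s=2$ decides at which scale $A_j$ gets an arrow to a tooth. On the slice $s=L$, the upset $A_j$ is born at $jL$ and a tooth is the bar $[\beta,\tau)$. Between $s=L$ and $s=L+1$ only $A_0$ moves, from height $0$ to height $mL$. By $s=L+2$ the whole cycle has risen to height $w$. From then on the combs rise at different speeds, which forbids unwanted arrows.

For $s\ge2$ we have $\lambda=\theta L+2(1-\theta)$, and therefore
\begin{equation}\label{eq:convex}
b=\theta\beta+(1-\theta)\frac{2\tau}{L}+g_q .
\end{equation}
Below, primed letters refer to a second tooth $B'$.

\begin{fact}\label{fact:basic}
\begin{enumerate}
\item[(i)] Suppose that $q'\ge q$, $\beta'\le\beta+x$, and $\tau'\le\tau+x$, where $x\ge0$. Then $b'\le b+x$ and $d'\le d+x$ everywhere.
\item[(ii)] Every birth function is at most $\max(w,h)$. For $s\ge L+2$, every tooth has $d\le h$.
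\item[(iii)] Both $\supdim M$ and $\supdim N$ are at most $m+L+2L\ell$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (i) follows from \eqref{eq:convex}, from $g_{q'}\le g_q$, and from $b=d$ for $s\le2$. Part (ii) follows from $b\le d\le w+g_q$.

For (iii), each module has $m/2$ cycle summands and $m/2+L$ ladder summands. Consider comb $q$ on a slice $s>2$. The teeth with $2qi\le w$ have deaths spaced by $2q\lambda/L$. Their length is $2qL\theta\le2q\lambda$, since $\theta\le\lambda/L$. So at most $L$ of them contain a given point. The comb has fewer than $L$ other teeth, and there are $\ell$ combs.
\end{proof}

We determine the prunings of the three parts in turn. An arrow leaving a tooth must end at a tooth, so the combs can be treated first.

\begin{proposition}\label{prop:teeth}
If there is an arrow from a tooth $B$ to a tooth $B'$ at some point, then $q'\ge q$, $\beta'\le\beta+2\delta$, and $\tau'\le\tau+2\delta$.
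\end{proposition}

\begin{proof}
Let the arrow be on the slice $s_0>2$, and put $D=d'-b$, so that $D(s_0)>2\delta$.

Suppose first that $s_0\le L$. By \eqref{eq:star} at $s_0$ we have $s_0(\tau'-\tau)/L\le2\delta$. Hence $D(2)=2(\tau'-\tau)/L\le2\delta<D(s_0)$. As $D$ is affine on $[2,L]$, we get $D>2\delta$ on $[s_0,L]$.

On $[L,\infty)$, the function $D$ is nondecreasing if $q'<q$ and nonincreasing if $q'\ge q$. If $q'<q$, it follows for any $s_0$ that $D>2\delta$ on $[s_0,\infty)$. Proposition~\ref{prop:strip}(ii) then gives $b'\le b+2\delta$ on that ray. This is impossible because $g_{q'}-g_q$ tends to infinity. So $q'\ge q$, and $D>2\delta$ on the segment between $s_0$ and $L$. Thus \eqref{eq:star} holds at $s=L$, which is the claim.
\end{proof}

\begin{proposition}\label{prop:combs}
Fix $\delta\ge0$ and $p=(s,t)$. In both $M$ and $N$ the following hold.
\begin{enumerate}
\item[(i)] If $q\le\delta$, every tooth of comb $q$ that contains $p^+$ is new or cut.
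\item[(ii)] If $q>\delta$, no tooth of comb $q$ is cut.
\item[(iii)] No arrow leaves an uncut dying summand.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use downward induction on the index $i$. Let the tooth $B$ contain $p^+$. If it is not new, it also contains $p$, so its slice is longer than $2\delta\ge2q$. The last tooth has $\tau-\beta=2q$, so $B$ is not the last. Its successor $B'$ has $\beta'=\beta+2q$ and $\tau\le\tau'\le\tau+2q$. By Fact~\ref{fact:basic}(i), the pair satisfies \eqref{eq:star} everywhere. Moreover
\[
b'(s)\le b(s)+2\delta\le t+2\delta<d(s)\le d'(s),
\]
so $p^+\in B'$ and there is an arrow $B\to B'$ at $p$. By induction $B'$ is new or cut. Hence $B$ is cut.

(ii) Consider an arrow $B\to B'$ with $q>\delta$. By Proposition~\ref{prop:teeth} we have $q'\ge q$. The differences $\beta'-\beta$ and $\tau'-\tau$ are then multiples of $2q$, and they are at most $2\delta<2q$. So they are at most $0$, and Fact~\ref{fact:basic}(i) gives
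\begin{equation}\label{eq:down}
b'\le b,\qquad d'\le d.
\end{equation}
Since $q'>\delta$, the same applies to each later arrow of a path starting at $B$. Every tooth on such a path is born by time $t$ on the slice $s$, so none is new.

(iii) A dying summand is a tooth $B$. Suppose there is an arrow $B\to B'$ at $p$. Then $d(s)\le t+2\delta<d'(s)$. This contradicts \eqref{eq:down} if $q>\delta$, so $q\le\delta$. From $q'\ge q$ and $d(s)<d'(s)$ we get $\tau<\tau'$. Proposition~\ref{prop:teeth} gives $\tau'\le\tau+2\delta$.

Let $B''$ be the tooth of comb $q$ with index $\tau'/(2q)$. Then $\tau''=\tau'$. Since $\tau<w$, we also have $\beta''-\beta=\tau'-\tau\le2\delta$. So the pair $B,B''$ satisfies \eqref{eq:star} everywhere. Furthermore, $b''(s)\le t+2\delta<d'(s)\le d''(s)$, so there is an arrow $B\to B''$ at $p$. By (i), $B''$ is new or cut. Hence $B$ is cut.
\end{proof}

By (iii) and Theorem~\ref{thm:criterion}, a summand of $M$ or $N$ survives the pruning at $p$ exactly when it contains $p$ and $p^+$ and is not cut.

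\begin{corollary}\label{cor:common}
The teeth and the ladder contribute the same summands to $\Pru_\delta(M)$ and $\Pru_\delta(N)$. The support of each contribution shrinks or stays the same as $\delta$ grows.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:combs}, a tooth $S(b,d)$ of comb $q$ contributes $S(b+\delta,d-\delta)$ for $\delta<q$, and nothing for $\delta\ge q$.

Arrows leaving $W_k$ stay in the ladder. Indeed, an arrow to $A_j$ would force $a_j$ to be bounded. For an arrow to a tooth on the slice $s_0$, note that $d$ is nondecreasing. So $d-2Lk>2\delta$ on $[s_0,\infty)$, and Proposition~\ref{prop:strip}(ii) would force $b$ to be bounded there. But both $a_j$ and $b$ tend to infinity.

For $\delta<L$, arrows from $W_k$ reach only $W_{k'}$ with $k'\le k$, so $W_k$ contributes $S(2Lk+\delta,\infty)$. For $\delta\ge L$, arrows lead from each $W_k$ to the next, up to the last one, which is born at $w$. Then $W_k$ is cut at its points with $t<w$ and nowhere else, and it contributes $S(w+\delta,\infty)$.
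\end{proof}

It remains to treat the cycle. Let $Y_j^\delta$ be the set of points of $A_j$ at which $A_j$ is not cut at scale $\delta$. It is computed in $M$ for even $j$ and in $N$ for odd $j$. The contribution of $A_j$ to the pruning has support $Y_j^\delta+\delta$.

\begin{proposition}\label{prop:cycle}
Let $p=(s,t)$, and write $\lambda=\lambda(s)$.
\begin{enumerate}
\item[(i)] If $t\ge\max(w,h(s))$, then $p\in Y_j^\delta$. The converse holds when $\delta\ge L$.
\item[(ii)] Let $\delta<L$ and $p\in A_j$. If $s\le2$ or $t\ge\lambda(j+\delta)-2\delta$, then $p\in Y_j^\delta$.
\item[(iii)] Let $1\le\delta<L$. If $p\in Y_j^\delta$, then $t\ge\lambda(j+\delta-1)-2\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $t\ge\max(w,h(s))$, then $p\in A_j$ and no summand is new, by Fact~\ref{fact:basic}(ii). Conversely, let $\delta\ge L$ and $p\in A_j$, so that $t\ge h(s)$. Since $a_j\ge0$, there is an arrow $A_j\to W_1$ at $p$. If $t<w$, climbing the ladder leads to a new summand.

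(ii) We first list the arrows from $A_j$ to other upsets of the same module. The slice $s=0$ excludes arrows to the ladder, because $a_j(0)=0$ and $2\delta<2L$. The slice $s=L$ excludes arrows to $A_{j'}$ with $j'\ge j+2$. For even $j>0$, the slice $s=L+1$ excludes an arrow to $A_0$, because $(m-j)L\ge2L$. The remaining arrows lead to upsets $A_{j'}$ with $j'\le j$ and $a_{j'}\le a_j$. These are not new.

Now suppose that $A_j$ is cut at $p$. Then there is an arrow at $p$ from some $A_{j'}$ with $j'\le j$ to a tooth $B$. Hence $s>2$ and $a_{j'}(s)\le t<d(s)-2\delta$. By Fact~\ref{fact:basic}(ii) we have $s<L+2$.

We claim that $\tau/L\le j'+\delta$. Assume otherwise. On $[2,L]$ we then have $d-a_{j'}=\lambda\,(\tau/L-j')>2\delta$. If $s>L$, the inequality $d-a_{j'}>2\delta$ also holds on $[L,s]$, where $d$ is constant and $a_{j'}$ is nondecreasing. So Proposition~\ref{prop:strip}(ii) gives \eqref{eq:star} on the slice $2$. There it reads $2\tau/L\le2j'+2\delta$, a contradiction.

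Therefore $s>2$ and $t<\lambda\tau/L-2\delta\le\lambda(j+\delta)-2\delta$. This proves (ii).

(iii) Choose the comb $q$ with $q\le\delta<2q$. Let $\tau$ be the largest multiple of $2q$ that is at most $(j+\delta)L$. Then $0<\tau<w$, and $\tau\ge(j+\delta-1)L$ because $2q\le L$. The tooth $B$ with index $\tau/(2q)$ has $\beta=\tau-2qL\le jL$.

We check that $b\le a_j+2\delta$ on every slice. On slices up to $2$ we have $b=\lambda\tau/L\le\lambda j+2\delta$. On slices between $2$ and $L+2$, equation \eqref{eq:convex} gives
\[
b\le\theta jL+(1-\theta)(2j+2\delta)\le\lambda j+2\delta .
\]
In both cases $\lambda j\le a_j$. On the remaining slices $b\le h\le a_j$.

Let $p\in A_j$ satisfy $t+2\delta<d(s)$. Then $p^+\in B$, and Proposition~\ref{prop:strip}(i) gives an arrow $A_j\to B$ at $p$. By Proposition~\ref{prop:combs}(i), $A_j$ is cut at $p$. Hence every $p\in Y_j^\delta$ satisfies $t+2\delta\ge d(s)\ge\lambda(j+\delta-1)$.
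\end{proof}

\begin{proposition}\label{prop:distances}
We have $d_P(M,N)\le4$ and $d_I(M,N)\ge mL/2$.
\end{proposition}

\begin{proof}
Let $0\le j<m$ and let $j^*$ be $j+1$ modulo $m$. For every $\delta\ge0$ we show that
\begin{equation}\label{eq:step}
(s,t)\in Y_j^{\delta+4}\implies(s,t+4)\in Y_{j^*}^{\delta}.
\end{equation}
If $\delta+4\ge L$, this follows from Proposition~\ref{prop:cycle}(i). So let $\delta+4<L$. We have $t\ge a_j(s)\ge\max(\lambda j,h(s))$. We also have $a_{j^*}(s)\le\max(\lambda(j+1),h(s))$, including when $j=m-1$.

If $s\le2$, then $\lambda\le2$, so $t+4\ge a_{j^*}(s)$ and Proposition~\ref{prop:cycle}(ii) applies. If $s>2$, then $\lambda>2$, and Proposition~\ref{prop:cycle}(iii) gives
\[
t+4\ge\lambda(j+\delta+3)-2\delta-4\ge\lambda(j+1+\delta)-2\delta\ge\lambda(j+1).
\]
Hence $(s,t+4)\in A_{j^*}$. Since $j^*\le j+1$, Proposition~\ref{prop:cycle}(ii) applies again. This proves \eqref{eq:step}.

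The map $j\mapsto j^*$ is a bijection from the even indices to the odd ones, and also from the odd indices to the even ones. Use it to match the cycle summands, and match each tooth and each $W_k$ with itself. By \eqref{eq:step} and Corollary~\ref{cor:common}, every support at scale $\delta+4$ lies in the matched support at scale $\delta$. Fact~\ref{fact:inclusion} gives $d_P(M,N)\le4$.

Now take a $\gamma$-interleaving of $M$ and $N$. The map $\rho^{2\gamma}$ is nonzero on $\kk_{A_0}$. So some summand $X$ of $N$ admits nonzero morphisms $\kk_{A_0}\to\kk_X(\gamma)$ and $\kk_X\to\kk_{A_0}(\gamma)$. By Proposition~\ref{prop:strip}(ii), the second one rules out the teeth and the ladder. Thus $X=A_j$ for an odd $j$, and $|a_j-a_0|\le\gamma$ everywhere. The slices $L$ and $L+1$ give $jL\le\gamma$ and $(m-j)L\le\gamma$. Adding these yields $\gamma\ge mL/2$.
\end{proof}

\begin{theorem}\label{thm:lower}
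For every $r\ge40$ there are $2$-parameter interval decomposable modules $M$ and $N$, with finitely many summands and pointwise dimension at most $r$, such that
\[
d_P(M,N)\le4\qquad\text{and}\qquad d_I(M,N)\ge\frac{r^2}{225\log_2r}.
\]
\end{theorem}

\begin{proof}
Let $\ell\ge2$ be the largest integer with $5\ell2^\ell\le r$. Put $L=2^\ell$ and $m=2\ell L$. By Fact~\ref{fact:basic}(iii), the dimensions are at most $4\ell L+L\le r$. Maximality of $\ell$ gives $r<10(\ell+1)L\le15\ell L$. By Proposition~\ref{prop:distances}, we have $d_P\le4$ and
\[
d_I\ge\ell L^2=\frac{(\ell L)^2}{\ell}\ge\frac{r^2}{225\log_2r}.\qedhere
\]
\end{proof}

\section{Instability of $d_P$}\label{sec:left}

We turn to the left half of the conjecture. It fails because a pruning can grow when the scale increases. One parameter is enough to see this. For bars $[b,d)$ and $[b',d')$, the proof of Proposition~\ref{prop:strip} shows that there is an arrow at $t$ exactly when $t\in[b,d)$, $t+2\delta\in[b',d')$, and \eqref{eq:star} holds.

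\begin{theorem}\label{thm:unstable}
For $k\in\{1,2,\dots\}\cup\{\infty\}$ and $\eta>0$, let
\[
M=\kk_{[0,\infty)}\oplus\bigoplus_{i=1}^{k}\kk_{[2^i,2^{i+1})},\qquad N=M(-\eta).
\]
Both modules have pointwise dimension at most $2$, and
\[
d_I(M,N)\le\eta,\qquad d_P(M,N)\ge2^{k-1}.
\]
In particular, for $r\ge2$ no constant $C$ satisfies $d_P\le C\,d_I$, even on finitely presented modules.
\end{theorem}

\begin{proof}
The bounds on the dimension and on $d_I$ are clear. Let $i\le k$ be a positive integer and let $2^{i-1}\le\delta<2^i$. Consider the arrows at $t\ge0$ from $[0,\infty)$ to a finite bar of $M$. Such a bar must be born by $2\delta<2^{i+1}$, and it must contain $t+2\delta\ge2^i$. So it can only be $[2^i,2^{i+1})$, and the arrow exists exactly when $t<2^{i+1}-2\delta$. In that case $t<2^i$, so the bar is new. No arrow leads from a finite bar to the infinite one. By Theorem~\ref{thm:criterion}, the only infinite bar of $\Pru_\delta(M)$ is
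\[
[\,2^{i+1}-\delta,\ \infty).
\]

Given $0\le\epsilon<2^{k-1}$, choose $i\le k$ with $\epsilon<2^{i-1}$ and put $\delta=2^{i-1}$. The infinite bar of $\Pru_{\delta+\epsilon}(M)$ starts at $t=3\delta-\epsilon$. That of $\Pru_\delta(N)$ starts at $3\delta+\eta>t$. For large $t'$, the structure map from $t$ to $t'$ is therefore nonzero in the first module and zero in the second. By Fact~\ref{fact:rank}(i), the first is not a subquotient of the second.
\end{proof}

The case $k=1$ has just two bars, and $k=\infty$ gives $d_P(M,N)=\infty$. The example needs both a dimension of at least $2$ and a finite bar, as the next proposition shows (proof in Appendix~\ref{app:B}).

\begin{proposition}\label{prop:positive}
The inequality $d_P(M,N)\le d_I(M,N)$ holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\supdim M,\supdim N\le1$;
\item[(ii)] $M$ and $N$ are finite direct sums of modules $\kk_U$ with $U$ an upset.
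\end{enumerate}
\end{proposition}

Nehme~\cite{Nehme} proved that $d_B\le(2r-1)d_P$ when both modules are as in (ii) and have pointwise dimension at most $r$. Together with $d_I\le d_B$, part (ii) thus completes the proof of Conjecture~\ref{conj} for that class.

\subsection{Pruning at one scale}

Lipschitz equivalence can be recovered for all modules by discarding the scales $\delta>0$. Let $d_P^0(M,N)$ be the infimum of all $\epsilon$ such that $\Pru_\epsilon(M)$ is an $\infty$-refinement of $N$ and $\Pru_\epsilon(N)$ is an $\infty$-refinement of $M$.

\begin{corollary}\label{cor:onescale}
On modules of pointwise dimension at most $r$ we have $d_P^0\le d_I\le8r^2d_P^0$. For $n\ge2$ parameters, the best constant on the right is $\Theta(r^2)$.
\end{corollary}

\begin{proof}
Bjerkevik's main theorem~\cite{Bjerkevik} implies that, if $M$ and $N$ are $\epsilon$-interleaved and $\supdim M<\infty$, then $\Pru_\epsilon(M)$ is an $\infty$-refinement of $N$. This gives the left inequality. The right one is Theorem~\ref{thm:upper}.

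For the lower bound, use the construction of Section~\ref{sec:right} with $L\ge8$ and $m=2L$, but keep only comb $4$. The dimensions are then at most $5L$. The only step that requires a particular comb to be present is Proposition~\ref{prop:cycle}(iii). For $\delta=0$, the proof of Proposition~\ref{prop:distances} invokes it only at scale $4$, where it uses comb $4$. Hence $d_P^0\le4$ and $d_I\ge L^2$.
\end{proof}

We do not claim that $d_P^0$ satisfies the triangle inequality. One can enforce it by taking the infimum of $\sum_i d_P^0(M_i,M_{i+1})$ over finite chains from $M$ to $N$ of modules of pointwise dimension at most $r$. The resulting distance obeys the same two inequalities, because $d_I$ satisfies the triangle inequality.

\section{Conclusions}

Both inequalities of Bjerkevik's conjecture fail. The pruning distance is not stable once the pointwise dimension reaches $2$. It does bound the interleaving distance, and the best constant lies between $\Omega(r^2/\log r)$ and $8r^2$. Valid intersections reduce the pruning of an interval decomposable module to reachability in a directed graph at each point, and this reduction may be useful elsewhere.

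We have not closed the logarithmic gap. It arises because our construction needs one comb for each dyadic scale, and it disappears when only one scale is used. Also, the modules of Theorem~\ref{thm:lower} have piecewise linear boundaries. They fall under the conjecture but are not finitely presented. Finally, it would be interesting to know whether some variant of $d_P$ that uses all scales is both stable and efficiently computable.

\section*{Appendix}
\appendix

\section{Missing details in section \ref{sec:criterion}}\label{app:A}

\noindent{\bf Proposition~\ref{prop:valid} and its proof.}

\begin{proof}
Let $f:\kk_X\to\kk_{X'}$ be a morphism. For $x\le y$ in $X\cap X'$, both structure maps from $x$ to $y$ are identities, so $f_x=f_y$. Hence $f$ is constant on components.

Suppose $f_x\ne0$. If $y\le x$ and $y\in X$, the composite $(\kk_X)_y\to(\kk_X)_x\to(\kk_{X'})_x$ is nonzero. It factors through $(\kk_{X'})_y$, so $y\in X'$. If $z\ge x$ and $z\in X'$, the composite $(\kk_X)_x\to(\kk_{X'})_x\to(\kk_{X'})_z$ is nonzero. It factors through $(\kk_X)_z$, so $z\in X$.
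\end{proof}

\noindent{\bf Proposition~\ref{prop:strip} and its proof.}

\begin{proof}
The module $\kk_{X'}(2\delta)$ belongs to the strip $S(b'-2\delta,d'-2\delta)$. After replacing $X'$ by this strip, we may assume that $\delta=0$.

(i) For a function $u$, let $U_u$ be the upset $\{(s,t)\mid t\ge u(s)\}$. Then $\kk_X=\kk_{U_b}/\kk_{U_b\cap U_d}$, and similarly for $X'$. The hypothesis says that $U_b\subseteq U_{b'}$ and $U_d\subseteq U_{d'}$. So the inclusion $\kk_{U_b}\to\kk_{U_{b'}}$ descends to a morphism $\kk_X\to\kk_{X'}$, which is the identity on $X\cap X'$.

(ii) We have $b(s_0)\le t_0<d'(s_0)$, which is the first claim. Let $\Omega$ be the open set of all $s$ with $\max(b,b')<\min(d,d')$, and let $\Omega_0$ be its connected component containing $s_0$.

The part of $X\cap X'$ lying over $\Omega_0$ is contained in one component of $X\cap X'$. Indeed, each slice is totally ordered. Moreover, if $t$ is interior to the slice of $X\cap X'$ at $s$, then for all $s'$ near $s$ the point $(s',t+\Lambda|s'-s|)$ lies in $X\cap X'$ and is above $(s,t)$.

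By Proposition~\ref{prop:valid}, this component is valid. Applying validity within a single slice gives $b'\le b$ and $d'\le d$ on $\Omega_0$. By continuity these inequalities also hold on the closure of $\Omega_0$.

If $s\in J$ lies in this closure, then $b'(s)\le b(s)<d'(s)\le d(s)$. So $s\in\Omega$, and therefore $s\in\Omega_0$. Thus $J\cap\Omega_0$ is nonempty, open, and closed in $J$. It follows that $J\subseteq\Omega_0$.
\end{proof}

\section{Missing proof in section \ref{sec:left}}\label{app:B}

\noindent{\bf Proposition~\ref{prop:positive} and its proof.}

\begin{proof}
Let $(\phi,\psi)$ be a $\gamma$-interleaving and let $\delta\ge0$. By symmetry, it suffices to show that $\Pru_{\delta+\gamma}(M)$ is an $\infty$-refinement of $\Pru_\delta(N)$.

(i) For $r=1$, equation \eqref{eq:stop} says that $\rho(I)=\rho(M)$ and $K=I\cap\ker\rho$. So each $\delta$-pruning is the image of $\rho^{2\delta}$, shifted by $-\delta$. On $M$ we have $\rho^{2\delta+2\gamma}=\psi\rho^{2\delta}\phi$. Hence, after shifting, $\Pru_{\delta+\gamma}(M)$ is a quotient of the submodule $\im(\rho^{2\delta}\phi)$ of $\Pru_\delta(N)$. At each point, at most one summand of $\Pru_\delta(N)$ is nonzero. So every submodule splits along the summands, and every subquotient is an $\infty$-refinement.

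(ii) All structure maps are injective, so $K=0$ for both modules. Let $I^M$ be the submodule $I$ of $M$ at scale $\delta+\gamma$, and let $I^N$ be that of $N$ at scale $\delta$. Take $x\in I^M_p$ and a morphism $g:N\to N(2\delta)$. Since $\psi g\phi$ is a morphism $M\to M(2\delta+2\gamma)$, there is $y\in I^M_p$ with
\[
\psi g\phi(x)=\rho^{2\delta+2\gamma}(y).
\]
Applying $\phi$ and cancelling the injective map $\rho^{2\gamma}$ gives $g\phi(x)=\rho^{2\delta}\phi(y)$. By maximality of $I^N$, the morphism $\phi$ therefore maps $I^M$ into $I^N(\gamma)$. Since $\psi\phi$ is injective, we obtain an injective morphism $\Pru_{\delta+\gamma}(M)\to\Pru_\delta(N)$.

By Theorem~\ref{thm:criterion}, both prunings are finite sums of upset modules. The intersection of two nonempty upsets $U,U'$ has one component. So by Proposition~\ref{prop:valid}, a morphism $\kk_U\to\kk_{U'}$ is a scalar, and it can be nonzero only if $U\subseteq U'$. Our morphism is thus a scalar matrix. Evaluating it at a point that lies in all the upsets shows that it has full column rank. A nonzero term of a nonzero maximal minor assigns to the source upsets distinct target upsets that contain them. Fact~\ref{fact:inclusion} completes the proof.
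\end{proof}

\end{document}
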